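# A short proof of sharp algorithmic stable regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coregliano and Jeronimo proved that a graph of Littlestone dimension at most ℓ has an equipartition into $(1+o(1))\varepsilon^{-\ell-1}$ atomic (hence excellent) sets, and a partition into $(1+o(1))\varepsilon^{-\ell}\ln(1/\varepsilon)$ such sets. They also gave algorithms and lower bounds. We give a short proof of all these results. It removes the factor $\ln(1/\varepsilon)$, so both bounds are now asymptotically sharp. It finds either partition in randomized linear time, or in deterministic quadratic time and logarithmic space.

## 1. Introduction

### Definitions

Let $X\subseteq\{0,1\}^S$. Take a complete binary tree with internal nodes labelled by elements of $S$. It is *shattered* by $X$ if every root-to-leaf path is realized by some $h\in X$, meaning that $h(x)=i$ whenever the path leaves a node labelled $x$ in direction $i\in\{0,1\}$. The *Littlestone dimension* $\dim X$ is the largest depth of a shattered tree, and $\dim\emptyset=-1$.

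Throughout, $G=(V,E)$ is a graph on $n$ vertices. We write $\mathrm{Lit}(G)$ for the dimension of its family of neighbourhoods $N(v)$, viewed as vectors in $\{0,1\}^V$.

A nonempty set $P\subseteq V$ is *ε-good* if every vertex is adjacent to at most $\varepsilon|P|$ or at least $(1-\varepsilon)|P|$ vertices of $P$. For a fixed $\delta$, put
$$\mathrm{split}(P)=\max_\mu\ \min\Big(\big|\{v\in P:\mu(N(v))\le\delta\}\big|,\ \big|\{v\in P:\mu(N(v))\ge1-\delta\}\big|\Big),$$
where $\mu$ ranges over probability distributions on $V$. Adding a vertex to $P$ raises $\mathrm{split}(P)$ by at most 1. We call a nonempty $P$ a *$(\delta,\varepsilon)$-atom* if $\mathrm{split}(P)\le\varepsilon|P|$.

Restricting $\mu$ to empirical distributions of tuples gives the atoms of [CJ]. Restricting it to uniform distributions on $\delta$-good sets gives *$(\delta,\varepsilon)$-excellence*, and restricting it to point masses gives $\varepsilon$-goodness. So our atoms have all three properties. An *equipartition* is a partition whose part sizes differ by at most 1.

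A partition into good sets has no irregular pairs, by the following argument from [FPS, CJ]. Let $P,Q$ be $\varepsilon$-good with edge density $d$, where $\varepsilon\le 1/2$. Pick $v,v'\in P$ and $x,x'\in Q$ uniformly and independently. If $vx\in E$ and $v'x'\notin E$, then either ($vx\in E$ and $vx'\notin E$) or ($vx'\in E$ and $v'x'\notin E$). Hence $d(1-d)\le2\varepsilon(1-\varepsilon)$, so $d$ is within $2\varepsilon+O(\varepsilon^2)$ of 0 or 1.

### Previous results

Malliaris and Shelah [MS] proved that large graphs with $\mathrm{Lit}(G)\le\ell$ have equipartitions into $\varepsilon^{-O(\ell)}$ excellent sets. Malliaris and Moran [MM] showed that large excellent sets exist for a wider range of parameters. Conant and Terry [CT] extended quantitative stable regularity to real-valued functions.

The best previous bounds, and the first efficient algorithms, are due to Coregliano and Jeronimo [CJ, Theorems 1.1–1.3]. They appear in the table below. The formal statements of their upper bounds assume that $\varepsilon$ is small in terms of $\ell$ and $c$, and that $n$ is large. I know of no other proof of their results.

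### Results

**Theorem 1.** *Fix an integer $\ell\ge1$ and reals $0<c\le1$ and $0\le\delta<1/4$. For all sufficiently small $\varepsilon>0$, the following hold for every graph $G$ with $\mathrm{Lit}(G)\le\ell$.*

**(a)** *$V$ has a partition into at most $(1+c)\varepsilon^{-\ell}$ sets that are $(\delta,\varepsilon)$-atoms.*

**(b)** *If $n\ge\varepsilon^{-\ell-3}$, then $V$ has an equipartition into $\lfloor(1+c)\varepsilon^{-\ell-1}\rfloor$ sets that are $(\delta,\varepsilon)$-atoms.*

**(c)** *For fixed rational parameters, a deterministic algorithm finds these partitions in time $O(n^2)$ and work space $O(\log n)$ simultaneously. A randomized algorithm finds them with probability at least $1-\rho$ in time $O(n\log(2/\rho))$.*

In (c), the constants depend on $\ell,c,\varepsilon$, as in [CJ, Theorem 1.1]. An adjacency query, a random vertex, and an operation on $O(\log n)$-bit integers each cost one unit of time.

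**Theorem 2** ([CJ])**.** *Let $\ell\ge1$ and $0<\varepsilon<1/3$. There are arbitrarily large graphs with $\mathrm{Lit}(G)=\ell$ in which every partition into $\varepsilon$-good sets has at least $(1-O_\ell(\varepsilon))\varepsilon^{-\ell}$ parts. There are also such graphs in which every equipartition into $\varepsilon$-good sets has at least $(1-O_\ell(\varepsilon))\varepsilon^{-\ell-1}$ parts.*

| | [CJ] | This paper |
|---|---|---|
| Parts in an equipartition | $(1+c)\varepsilon^{-\ell-1}$ | the same |
| Parts in a partition | $(1+c)\varepsilon^{-\ell}\ln(1/\varepsilon)$ | $(1+c)\varepsilon^{-\ell}$ |
| Range of $\delta$ | $\delta<2^{-\ell-1}$ | $\delta<1/4$ |
| Randomized time | $O(n\log n)$, for good parts | $O(n)$, for atoms |
| Deterministic time, good parts | $O(n^2)$, or $O(n^6)$ if equitable | $O(n^2)$ |
| Deterministic time, atoms | $n^{O(\ell4^\ell)}$ | $O(n^2)$ |
| Space | $O(\log n)$, by separate algorithms | $O(\log n)$, by the same algorithm |

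### The method

The simplification comes from two observations.

1. Atomicity follows from a condition on *pairs* of test vertices, which we call flatness. A set maximizing size times $a^{\dim}$ is automatically flat (§2).
2. Flatness need only be checked on a bounded set of test vertices. The graph can therefore be replaced by a bounded list of counts (§3).

Both partitions then come from greedy subtraction on this list (§4 and §5), and the algorithms are immediate (§6). The long test tuples, moment estimates, pseudorandom generators, adaptive parameter sequence and recursive oracles of [CJ] are not needed.

Several ingredients are borrowed.

- Extracting large pieces and absorbing the remainder is the strategy of [MS], where random subsampling also appears.
- Making majority by measure agree with majority by dimension is an idea from [MM]. We use it two levels deep.
- Nets of neighbourhoods are standard in VC regularity [LS, FPS], and the bound on their size follows Dudley [Du].
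- Extracting better pieces early, so that they can absorb more, is an idea from [CJ]. So are the graphs in Theorem 2.

### Tools

We use three classical facts.

- **Sauer–Shelah** [Sa, Sh]. A family of VC dimension at most $\ell$ has at most $(k+1)^\ell$ traces on any $k$ points.
- **Vapnik–Chervonenkis** [VC]. Suppose a family has at most $\Pi(k)$ traces on any set of at most $k$ points. Take $m\ge2/\xi^2$ independent samples from a distribution. With probability at least $1-4\Pi(2m)e^{-\xi^2m/8}$, every member's frequency in the sample is within $\xi$ of its probability.
- **Chernoff** [JŁR, Theorems 2.1 and 2.10]. A hypergeometric variable $Z$ satisfies $\Pr[Z\ge\mathbb EZ+t]\le\exp\big(-t^2/(2\mathbb EZ+2t/3)\big)$ for $t>0$. We use this only when $n$ is bounded in terms of $\varepsilon$.

Littlestone dimension is at least VC dimension. It does not increase when we pass to a subset or delete coordinates. It also has the following basic property [Li].

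> **(D)** If $X\ne\emptyset$ and $x\in S$, then one of the two sets $\{h\in X:h(x)=i\}$, $i=0,1$, has dimension less than $\dim X$.

Indeed, otherwise two shattered trees of depth $\dim X$ could be joined under a root labelled $x$.

## 2. Flat weights

A *weight* is a function $w:\{0,1\}^S\to\mathbb R_{\ge0}$. Write $w(Y)=\sum_{h\in Y}w(h)$, write $|w|$ for the total weight, and write $w|_X$ for $w\cdot\mathbf 1_X$.

For $S\subseteq V$, the *$S$-type* of a vertex $v$ is the indicator vector of $N(v)\cap S$. The *$S$-profile* of $P\subseteq V$ is the weight that counts the vertices of $P$ of each $S$-type.

**Definition.** A weight $w$ is *$(a,b)$-flat* if there is $f\in\{0,1\}^S$ such that the sets $D_x=\{h:h(x)\ne f(x)\}$ satisfy, for all $x,y\in S$,
$$w(D_x)\le a|w|\qquad\text{and}\qquad\min\big(w(D_y\cap D_x),\ w(D_y\setminus D_x)\big)\le b|w|.$$

**Lemma 3.** *Let $\delta<1/4$. If the $V$-profile of $P$ is $(a,b)$-flat, then*
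$$\mathrm{split}(P)\le\Big(a+\frac b{1-4\delta}\Big)|P|.$$

*Proof.* Identify $D_x$ with the set of $v\in P$ whose adjacency to $x$ differs from $f(x)$. Fix $\mu$. One of the two values of $f$ has $\mu$-probability at least $1/2$. Suppose it is 0. (If it is 1, interchange adjacency and non-adjacency below.) Let $\nu$ be $\mu$ conditioned on $f=0$. We bound the size of
$$A=\{v\in P:\mu(N(v))\ge1-\delta\}.$$

For $y$ drawn from $\nu$, each $v\in A$ lies in $D_y$ with probability at least $1-2\delta>1/2$. So some $D_x$ contains at least half of $A$. Put $B=A\cap D_x$ and $C=A\setminus D_x$. Then $|C|\le|B|\le a|P|$.

For every $y$, both $B\cap D_y$ and $C\cap D_y$ have size at most $|B|$. By flatness, one of them has size at most $b|P|$. On the other hand, each pair in $B\times C$ lies inside $D_y$ with probability at least $1-4\delta$. Therefore
$$(1-4\delta)|B||C|\ \le\ \mathbb E_{y\sim\nu}\big[\,|B\cap D_y|\cdot|C\cap D_y|\,\big]\ \le\ b|P|\,|B|.$$
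So $|C|\le b|P|/(1-4\delta)$, which also holds if $B$ is empty. Adding the bounds on $|B|$ and $|C|$ finishes the proof. ∎

**Lemma 4.** *Let $0<a<1$, and let $w\neq0$ be a weight whose support has dimension at most $\ell$. Let $X$ maximize $w(X)\,a^{\dim X}$ among nonempty subsets of the support. Then $w|_X$ is $(a,a^2)$-flat, and $w(X)\ge a^{\ell-\dim X}|w|$.*

*Proof.* Comparing $X$ with the whole support gives the last inequality. Let $k=\dim X$. By maximality, every $Y\subseteq X$ with $\dim Y\le k-j$ has $w(Y)\le a^jw(X)$.

By (D), choose each $f(x)$ so that $\dim(X\cap D_x)\le k-1$. Then $w(X\cap D_x)\le a\,w(X)$.

The coordinate $x$ cuts $X\cap D_y$ into $X\cap D_y\cap D_x$ and $(X\cap D_y)\setminus D_x$. By (D) again, one of these is empty or has dimension at most $k-2$. That one has weight at most $a^2w(X)$. ∎

## 3. Reduction to boundedly many types

From now until §7, assume the hypotheses of Theorem 1. In size and error estimates, $O(\cdot)$ and $o(\cdot)$ refer to $\varepsilon\to0$ with $\ell,c,\delta$ fixed, uniformly in $G$. In time and space bounds, $\varepsilon$ is fixed too. Put $\eta=\varepsilon^{2\ell+4}$.

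**Lemma 5.** *There is $S\subseteq V$ with $|S|\le\varepsilon^{-O(1)}$ such that every $x\in V$ has some $\pi(x)\in S$ with $|N(x)\triangle N(\pi(x))|\le\eta n$. Such a set can be found within the resource bounds of Theorem 1(c).*

*Proof.* Let $d(x,y)=|N(x)\triangle N(y)|/n$. Call a function $d'$ *accurate* if $|d'-d|\le\eta/3$ on all pairs.

By Sauer–Shelah, the sets $N(x)\triangle N(y)$ have at most $(k+1)^{2\ell}$ traces on $k$ points. By Vapnik–Chervonenkis, their frequencies in $O(\eta^{-3}\log(2/\rho))$ uniform random vertices are accurate with probability at least $1-\rho$. In particular, some sample $R$ of size $O(\eta^{-3})$ gives accurate frequencies.

Given any accurate $d'$, scan the vertices, and add $x$ to $S$ if $d'(x,y)>2\eta/3$ for every $y$ already in $S$. At the end, every vertex is within $d$-distance $\eta$ of $S$. Distinct members of $S$ have $d$-distance more than $\eta/3$, so their neighbourhoods have distinct traces on $R$. Hence $|S|\le(|R|+1)^\ell\le\varepsilon^{-O(1)}$.

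The scan evaluates $d'$ only $O(n)$ times. The deterministic algorithm uses $d'=d$, which takes $O(n)$ time and $O(\log n)$ space per evaluation. The randomized algorithm uses sample frequencies, and aborts if $S$ exceeds its size bound. ∎

Fix this $S$. From now on, *type* and *profile* mean $S$-type and $S$-profile. Let $H$ be the set of types that occur. Then
$$\dim H\le\ell,\qquad|H|\le(|S|+1)^\ell\le\varepsilon^{-O(1)}.$$
Call $P\subseteq V$ *large* if $|P|\ge\varepsilon^{2\ell+2}n$, that is, if $\eta n\le\varepsilon^2|P|$.

**Corollary 6.** *If $P$ is large and has an $(a,b)$-flat profile, then $\mathrm{split}(P)\le\big(a+O(b+\varepsilon^2)\big)|P|$.*

*Proof.* Let $f$ witness flatness, and use $f\circ\pi$ on $V$. As subsets of $P$, the new set $D_x$ and the old set $D_{\pi(x)}$ differ in at most $\eta n\le\varepsilon^2|P|$ vertices. So the $V$-profile of $P$ is $(a+\varepsilon^2,b+2\varepsilon^2)$-flat. Apply Lemma 3. ∎

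For the next two sections, fix a rational $\gamma\in(0,1/4)$ with $(1-2\gamma)^{-\ell-1}<1+c$, and put
$$\alpha=(1-2\gamma)\varepsilon,\qquad\beta=\gamma\varepsilon.$$
In both constructions, $w$ denotes the profile of the vertices not yet used. To *remove* an integer weight $u\le w$ means to set aside $u(h)$ unused vertices of each type $h$.

## 4. Partitions: proof of Theorem 1(a)

We measure progress by the number of remaining types rather than the number of remaining vertices. This is what saves the logarithm.

Let $Z$ be the support of $w$. While $|Z|>\alpha^{-\ell}$, perform the following round.

1. Apply Lemma 4 to the weight $\mathbf 1_Z$ with $a=\alpha$, obtaining $X\subseteq Z$.
2. Let $t$ be the $\lceil\gamma|X|\rceil$-th smallest of the numbers $w(h)$, $h\in X$, counted with multiplicity.
3. Remove $u=\min(w,t)\,\mathbf 1_X$ as a new part.

When $|Z|\le\alpha^{-\ell}$, make one part out of each remaining type.

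**The number of parts.** In each round, $|X|\ge\alpha^\ell|Z|>1$, so $\dim X\ge1$. Lemma 4 then gives the better bound $|X|\ge\alpha^{\ell-1}|Z|$. The round exhausts at least $\gamma|X|$ types, so it multiplies $|Z|$ by at most $1-\gamma\alpha^{\ell-1}$. There are therefore at most $1+\gamma^{-1}\alpha^{1-\ell}\ln|H|$ rounds. The number of parts is at most
$$\alpha^{-\ell}+O\big(\varepsilon^{1-\ell}\ln(1/\varepsilon)\big)\le(1+c)\varepsilon^{-\ell}.$$

**Their quality.** In each round, $u\le t\mathbf 1_X$ and $|u|\ge(1-\gamma)t|X|$. Since $\mathbf 1_X$ is $(\alpha,\alpha^2)$-flat, $u$ is $\big(\frac\alpha{1-\gamma},\frac{\alpha^2}{1-\gamma}\big)$-flat. A part with a single type has a $(0,0)$-flat profile. As $\alpha/(1-\gamma)\le(1-\gamma)\varepsilon$, Corollary 6 shows that every large part satisfies
$$\mathrm{split}(P)\le\big((1-\gamma)\varepsilon+O(\varepsilon^2)\big)|P|.\tag{1}$$

There are at most $2\varepsilon^{-\ell}$ parts. So the largest part $P_0$ has at least $\varepsilon^\ell n/2$ vertices, and is large. The parts that are not large contain at most $2\varepsilon^{\ell+2}n\le4\varepsilon^2|P_0|$ vertices in total. Merge them into $P_0$. Now every part satisfies (1), so every part is a $(\delta,\varepsilon)$-atom for small $\varepsilon$. ∎

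## 5. Equipartitions: proof of Theorem 1(b)

We first cut out flat pieces of a prescribed size. Put $\lambda=\varepsilon^{4/3}=o(\varepsilon)$.

**Lemma 7.** *Let $w$ be an integer weight on $H$, let $0<a\le\varepsilon$, and let $p$ be an integer with $\varepsilon^{-2}/4\le p\le a^\ell|w|$. Then there is an $(a+\lambda,a^2+\lambda)$-flat integer weight $u\le w$ with $|u|=p$.*

*Proof.* Take $X$ from Lemma 4, so $w(X)\ge p$. The weight $\bar u=\frac p{w(X)}\,w|_X$ is $(a,a^2)$-flat, has total $p$, and satisfies $\bar u\le w$. Its flatness amounts to upper bounds on $\bar u(Y)$ for a list of at most $|S|+|S|^2$ sets $Y$, each with $\bar u(Y)\le\varepsilon p$. It suffices to ensure $u(Y)\le\bar u(Y)+\lambda p$ for these sets.

If $p\ge|H|/\lambda$, round each value of $\bar u$ up or down so that the total stays $p$. Then $u\le w$, because $w$ is integral, and $u(Y)\le\bar u(Y)+|H|\le \bar u(Y)+\lambda p$ for every $Y$.

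If $p<|H|/\lambda$, take $w(h)$ objects of each type $h\in X$, and let $u$ be the profile of a uniformly random $p$-subset. Each $u(Y)$ is hypergeometric with mean $\bar u(Y)$. By Chernoff's bound, each listed inequality fails with probability at most
$$\exp\big(-\lambda^2p/(3\varepsilon)\big)\le\exp\big(-\varepsilon^{-1/3}/12\big).$$
There are only $\varepsilon^{-O(1)}$ inequalities, so some outcome satisfies them all. ∎

Now put
$$K=\lfloor(1+c)\varepsilon^{-\ell-1}\rfloor,\quad M=\lceil\beta^{-\ell}\rceil,\quad L=K-M,\quad r=\lfloor n/K\rfloor,\quad g=\lceil\alpha r\rceil.$$
Since $M=O(\varepsilon^{-\ell})$, the choice of $\gamma$ gives $L\ge\alpha^{-\ell-1}$. Since $n\ge\varepsilon^{-\ell-3}$, we also have
$$r-g\ \ge\ \frac n{2K}\ \ge\ \frac{\varepsilon^{\ell+1}n}4\ \ge\ \frac{\varepsilon^{-2}}4.$$
In particular, sets of size at least $r-g$ are large. Use Lemma 7 to remove $K$ *cores* in two phases.

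1. Remove $L$ cores of size $r-g$, with $a=\beta$. This is possible because at least $n-Lr\ge Mr\ge\beta^{-\ell}r$ vertices remain throughout the phase.
2. Remove $M$ cores of size $r$, with $a=\alpha$. This is possible because at least $n-L(r-g)-Mr\ge Lg\ge\alpha^{-\ell}r$ vertices remain throughout the phase.

Distribute the leftover vertices so that every core grows to size $r$ or $r+1$. This can be done because $Kr\le n<K(r+1)$.

By Corollary 6, a part from the first phase has split at most $(\beta+o(\varepsilon))r+g+1$. A part from the second has split at most $(\alpha+o(\varepsilon))r+1$. Since $1/r=O(\varepsilon^2)$, both bounds are at most
$$(\alpha+\beta+o(\varepsilon))\,r=\big((1-\gamma)\varepsilon+o(\varepsilon)\big)r\le\varepsilon r.$$
So all $K$ parts are $(\delta,\varepsilon)$-atoms. ∎

## 6. The algorithm: proof of Theorem 1(c)

With the parameters fixed, $|S|$, $|H|$ and the number of parts are bounded by constants.

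1. Find $S$ by Lemma 5.
2. In one pass over $V$, count the vertices of each type.
3. Run §4 or §5 on these counts, obtaining the profiles $u_1,u_2,\dots$ of the final parts.
4. In a second pass, assign the $j$-th vertex of type $h$ to the first part $i$ with $u_1(h)+\dots+u_i(h)\ge j$, and output this label.

Steps 2 and 4 take $O(n)$ time and use $O(1)$ counters.

Step 3 takes $O(1)$ operations on $O(\log n)$-bit integers. Indeed, the maximizer in Lemma 4 is found by trying all subsets of $H$. In the second case of Lemma 7, $p$ is bounded by a constant, so we can try all $u$ and all $f$. Everything else, including merging and padding, is arithmetic on the counts.

Step 1 therefore dominates, and Lemma 5 gives the stated bounds. Storing $S$ and the profiles also lets us answer "which part contains $v$?" in $O(\log n)$ space, as in the oracle model of [CJ]. ∎

## 7. Lower bounds: proof of Theorem 2

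Let $q=\lceil1/\varepsilon\rceil-2$, so that $2\le q<(1-\varepsilon)/\varepsilon$. The graph has one *selector* vertex for each nonempty word over $\{1,\dots,q\}$ of length at most $\ell$. Let $z$ be the number of selectors. The graph also has a nonempty *block* of vertices $B_\tau$ for each word $\tau$ of length $\ell$. Join the selector $\sigma$ to all of $B_\tau$ whenever $\sigma$ is a prefix of $\tau$. There are no other edges, so block vertices have degree $\ell$.

**The dimension is ℓ.** Index the nodes of a binary tree of depth $\ell$ by words over $\{1,2\}$. Label node $\sigma$ by the selector $\sigma1$, with adjacency leading to $\sigma1$ and non-adjacency to $\sigma2$. The block vertices shatter this tree.

Suppose a tree of depth $\ell+1$ were shattered. Labels along a path are distinct, so the vertex realizing the all-adjacent path has degree more than $\ell$ and is a selector. The root label is its neighbour, hence a block vertex. But the root label has $2^\ell>\ell$ distinct neighbours, one for each path that starts with adjacency. This is a contradiction.

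**Good sets concentrate on a block.** We claim that if $P$ is $\varepsilon$-good and $|P|\ge z/\varepsilon$, then some block contains at least $(1-\varepsilon)|P|$ vertices of $P$.

Call a word $\sigma$ *heavy* if the blocks with prefix $\sigma$ together contain that many vertices of $P$. The empty word is heavy, since $z\le\varepsilon|P|$. If $\sigma$ is heavy and shorter than $\ell$, then some selector $\sigma i$ is adjacent to at least $(1-\varepsilon)|P|/q>\varepsilon|P|$ vertices of $P$. By goodness, $\sigma i$ is heavy. The claim follows by induction.

**Partitions.** Take any integer $m\ge z/\varepsilon$, and give every block size $m$. By the claim, every good set has size at most $m/(1-\varepsilon)$. So at least $(1-\varepsilon)q^\ell=(1-O_\ell(\varepsilon))\varepsilon^{-\ell}$ parts are needed.

**Equipartitions.** Enlarge one block $B^*$ until $n=\lfloor(q^\ell-1)m/\varepsilon\rfloor$. The number of vertices outside $B^*$ is $(q^\ell-1)m+z>\varepsilon n$. So some part $P$ has more than $\varepsilon|P|$ vertices outside $B^*$. By the claim, either $|P|<z/\varepsilon$ or $P$ concentrates on a block of size $m$. In both cases $|P|\le m/(1-\varepsilon)$. Every other part has at most one more vertex, so the number of parts is at least
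$$\frac n{m/(1-\varepsilon)+1}=(1-O_\ell(\varepsilon))\,\varepsilon^{-\ell-1}.\qquad∎$$

## 8. Remarks on the parameters

These remarks are needed only for comparison with the formal statements in [CJ].

**The size of $n$.** The equipartition theorems of [CJ] require $n$ of order at least $\varepsilon^{-\ell-3-2/\ell}$. Theorem 1(b) covers that range. Theorem 1(a) holds for every $n$.

**Uniformity in δ.** In the range $\delta<2^{-\ell-1}$ of [CJ], our threshold on $\varepsilon$ can be taken independent of $\delta$. For $\ell\ge2$, use $\delta=1/8$, since $\mathrm{split}(P)$ is nondecreasing in $\delta$.

For $\ell=1$, every $\varepsilon$-good set $P$ is already a $(\delta,\varepsilon)$-atom for all $\delta<1/4$. Indeed, by (D), each vertex $x$ cuts $P$ into two sides, one of which contains at most one $V$-type. If for some $x$ this side has at least $(1-\varepsilon)|P|$ vertices, then $P$ is an atom directly. Otherwise the $V$-profile of $P$ is $(\varepsilon,0)$-flat, and Lemma 3 applies.

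**Constants in the running time.** We have not tracked these explicitly, but the search over all subsets of $H$ can be avoided. In Lemma 4, start with $X$ equal to the support. If flatness fails, one of the sets examined in the proof has smaller dimension and a larger value of $w(Y)a^{\dim Y}$, so move to it. This stops after at most $\ell$ moves. Each dimension is computed by a recursion of depth at most $\ell+1$ over $S$. So for fixed $\ell$ and $c$, the constants are polynomial in $1/\varepsilon$ once $n$ is large enough that Lemma 7 uses only rounding.

## References

[CJ] L. N. Coregliano and F. G. Jeronimo, *Stable regularity lemmas: efficient algorithms and essentially tight Littlestone bounds*, arXiv:2609.25127 (2026).

[CT] G. Conant and C. Terry, *Quantitative analytic stable regularity*, arXiv:2607.21762 (2026).

[Du] R. M. Dudley, *Central limit theorems for empirical measures*, Ann. Probab. 6 (1978), 899–929.

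[FPS] J. Fox, J. Pach and A. Suk, *Erdős–Hajnal conjecture for graphs with bounded VC-dimension*, Discrete Comput. Geom. 61 (2019), 809–829.

[JŁR] S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.

[Li] N. Littlestone, *Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm*, Machine Learning 2 (1988), 285–318.

[LS] L. Lovász and B. Szegedy, *Regularity partitions and the topology of graphons*, in *An Irregular Mind*, Springer, 2010, 415–446.

[MM] M. Malliaris and S. Moran, *Model theory and agnostic online learning via excellent sets*, arXiv:2108.05569.

[MS] M. Malliaris and S. Shelah, *Regularity lemmas for stable graphs*, Trans. Amer. Math. Soc. 366 (2014), 1551–1585.

[Sa] N. Sauer, *On the density of families of sets*, J. Combin. Theory Ser. A 13 (1972), 145–147.

[Sh] S. Shelah, *A combinatorial problem; stability and order for models and theories in infinitary languages*, Pacific J. Math. 41 (1972), 247–261.

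[VC] V. N. Vapnik and A. Ya. Chervonenkis, *On the uniform convergence of relative frequencies of events to their probabilities*, Theory Probab. Appl. 16 (1971), 264–280.
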